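# A linear proof of the Le–Savin regularity theorem for minimizers with prescribed determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le and Savin proved that, in the plane, the minimizer of a stable linear functional among convex functions with $\det D^2u\ge f$ is $C^{2,\alpha}$ up to the boundary. We give a short proof that uses no regularity theory for the Monge–Ampère equation or its linearization. We construct the isothermal coordinates of the Hessian metric by a fixed point argument for uniformly elliptic linear equations on the disc, and read off the minimizer from them. The proof needs only a strictly convex $C^{1,\alpha}$ domain, in place of a uniformly convex $C^{2,\alpha}$ domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded convex domain. Let $d\sigma=\sigma\,d\mathcal H^1$ be a measure on $\partial\Omega$, and let $A$ be a finite nonnegative measure on $\Omega$. We minimize
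$$L(\varphi)=\int_{\partial\Omega}\varphi\,d\sigma-\int_\Omega\varphi\,dA$$
over the class $\mathcal A$ of convex functions $\varphi:\overline\Omega\to\mathbb R$ that are $\sigma$-integrable and satisfy $\det D^2\varphi\ge f$ in the sense of Alexandrov. Following Donaldson [D], we call $L$ *stable* if $L(\varphi)>0$ for every convex $\varphi$ that is not affine in $\Omega$. With $U$ the cofactor matrix of $D^2u$ and $\nu$ the outer normal, the Euler–Lagrange system is
$$\det D^2u=f,\quad U^{ij}v_{ij}=-A\quad\text{in }\Omega,\qquad v=0,\quad U^{\nu\nu}v_\nu=-\sigma\quad\text{on }\partial\Omega.\tag{1}$$

**Theorem.** *Let $0<\alpha<1$ and let $\Omega$ be strictly convex with $C^{1,\alpha}$ boundary. Suppose that $f\in C^\alpha(\overline\Omega)$ and $\sigma\in C^\alpha(\partial\Omega)$ are positive, that $A$ has a bounded density near $\partial\Omega$, and that $L$ is stable. Then:*

1. *$L$ has a minimizer $u\in\mathcal A$ with $u\in C^{2,\alpha}(\overline\Omega)$. Every minimizer equals $u$ plus an affine function, in $\Omega$ and a.e. on $\partial\Omega$.*
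2. *There is a positive $v\in W^{1,1}_0(\Omega)$, of class $C^{1,\alpha}$ in a neighborhood of $\partial\Omega$ in $\overline\Omega$, such that $(u,v)$ solves (1). The equation for $u$ and both boundary conditions hold pointwise, and $\partial_i(U^{ij}v_j)=-A$ in distributions.*
3. *Where $A$ has a bounded density, $v$ is a strong $W^{2,q}_{\rm loc}$ solution of $U^{ij}v_{ij}=-A$ for all $q<\infty$. Where $A$ has a $C^\alpha$ density, $v$ is a classical $C^{2,\alpha}_{\rm loc}$ solution. Both statements hold up to the boundary if $\partial\Omega\in C^{2,\alpha}$.*

Since $A$ is only a measure, parts 2 and 3 spell out what it means for (1) to hold classically.

**Previous work.** For uniformly convex $\Omega$ with $C^{2,\alpha}$ boundary, this is the main theorem of Le and Savin [LS, Theorem 1.2]. I know of no other proof. They start from a weak minimizer and prove that it separates quadratically from its tangent planes on $\partial\Omega$. Besides the interior Monge–Ampère theory, their proof uses:

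- the Caffarelli–Gutiérrez Harnack inequality [CG];
- Savin's boundary localization theorem and boundary Schauder estimate [S];
- their own boundary gradient estimates for the linearized Monge–Ampère equation [LS2].

**What is new.** The proof below uses none of these results, and no lemma of [LS]. Its inputs are the Leray–Schauder theorem and the standard facts about $\operatorname{div}(a\nabla h)=0$ on the disc, with $a$ scalar, that are listed in Section 2. There is a single a priori estimate, Proposition 2. The proof removes uniform convexity and one derivative from the hypotheses on $\partial\Omega$. It also solves the model problem of [LS] explicitly (Section 6).

**The idea.** Suppose $X$ maps the unit disc conformally onto $(\Omega,D^2u)$. In these coordinates the equation $U^{ij}\varphi_{ij}=0$ becomes $\operatorname{div}(a\nabla h)=0$ with $a=\sqrt{f\circ X}$. This is uniformly elliptic however degenerate $D^2u$ may be, and the components of $X$ solve it. The last condition in (1) prescribes the speed at which $X$ runs around $\partial\Omega$. We solve for $X$ directly, and convexity of $\Omega$ makes it a diffeomorphism.

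Isothermal coordinates for Monge–Ampère equations go back to Lewy and Heinz; see [Sch]. The test functions $l^+$ and identities like (11) below come from [D]. Both appear in [LS], as does the solution of the linearized equation with boundary values $l^+$.

## 2. Linear equations on the disc

Let $D\subset\mathbb C$ be the unit disc. Functions on $\partial D$ are also viewed as functions of the angle $\theta$. We write $\|\cdot\|$ for the sup norm and $[\cdot]_\alpha$ for the Hölder seminorm.

Let $a$ be Hölder continuous on $\overline D$, with $M^{-1}\le a\le M$. Call $h\in C(\overline D)$ *$a$-harmonic* if $\operatorname{div}(a\nabla h)=0$ weakly in $D$. The Dirichlet problem is solvable and the maximum principle holds. If $\Phi$ is a Möbius automorphism of $D$, then $h\circ\Phi$ is $(a\circ\Phi)$-harmonic, with the same $M$.

We use five known facts. In them $\alpha\in(0,1)$ is arbitrary. Throughout this section, $C$ and $\eta>0$ depend only on $M$ and $\alpha$.

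**(F1) De Giorgi–Nash** [GT, Theorems 8.22, 8.27]. The modulus of continuity on $\overline D$ of an $a$-harmonic function $h$ is controlled by $M$ and the modulus of continuity of $h|_{\partial D}$. If $h$ vanishes on the half circle centered at $p\in\partial D$, then $|h(z)|\le C\|h\|\,|z-p|^\eta$.

**(F2) Schauder** [GT, §8.11, rescaled]. Let $0<r\le\frac14$, $[a]_\alpha\le Mr^{-\alpha}$ and $z_0\in\overline D$. If $-\operatorname{div}(a\nabla h)=F$ in $D\cap B_{2r}(z_0)$ and $h=g$ on $\partial D\cap B_{2r}(z_0)$, then
$$r\|\nabla h\|+r^{1+\alpha}[\nabla h]_\alpha\le C\big(\|h\|+r^2\|F\|+r\|g'\|+r^{1+\alpha}[g']_\alpha\big).$$
The norms are taken in $B_r(z_0)$ on the left and in $B_{2r}(z_0)$ on the right.

**(F3) Hopf lemma** [FG, Lemma 7]. If a positive supersolution near $\partial D$ is $C^1$ up to $\partial D$ and vanishes there, its outer normal derivative is negative.

**(F4) Green function** [LSW]. The Dirichlet Green function of $-\operatorname{div}(a\nabla\,\cdot\,)$ satisfies $0<G(0,z')\le C\log(2/|z'|)$. For a finite nonzero measure $\mu\ge0$ on $D$, the potential $w=\int G(\cdot,z')\,d\mu(z')$ is positive, lower semicontinuous and in $W_0^{1,1}(D)$, and $-\operatorname{div}(a\nabla w)=\mu$. If $\mu$ has bounded density near $\partial D$, then $w$ is a $W^{1,2}$ solution there, so (F2) applies to it.

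**(F5) Radó–Kneser–Choquet theorem** ([BMN]; see also [AN, §4]). Let $a\in C^\alpha(\overline D)$. Let $g$ be an orientation preserving $C^{1,\alpha}$ diffeomorphism of $\partial D$ onto the boundary of a convex domain $\Omega$. Then the componentwise $a$-harmonic extension of $g$ is a $C^{1,\alpha}$ diffeomorphism $X:\overline D\to\overline\Omega$, with $\det DX>0$ on $\overline D$.

We need a conformally invariant form of (F1). For $p\in\partial D$ and $\rho>0$, put
$$\zeta(z)=\frac{|z-p|}{|z+p|},\qquad I_\rho=\partial D\cap\{\zeta\le\rho\}.$$
Thus $I_\rho$ is an arc centered at $p$. If $h$ is $a$-harmonic and $\delta\ge0$, then
$$\begin{aligned}
h\le\delta\ \text{ on } I_\rho\quad&\Longrightarrow\quad h\le\delta+C\|h\|(\zeta/\rho)^\eta\ \text{ in }D,\\
h\le\delta\ \text{ on }\partial D\setminus I_\rho\quad&\Longrightarrow\quad h\le\delta+C\|h\|(\rho/\zeta)^\eta\ \text{ in }D.
\end{aligned}\tag{2}$$
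For $\rho=1$, the first line is (F1) applied to the extension of $(h-\delta)^+|_{\partial D}$. The automorphisms fixing $\pm p$ multiply $\zeta$ by arbitrary positive constants, which gives all $\rho$. Replacing $p$ by $-p$ gives the second line.

For $0<r\le\frac14$, let $\mathcal K(r)$ be the set of pairs $(a,\mu)$, with $\mu\ge0$ a measure of mass $2\pi$ on $D$, such that
$$M^{-1}\le a\le M,\qquad [a]_\alpha\le Mr^{-\alpha},\qquad \mu\le Mr^{-2}\,dz\ \text{ on }\{1-3r<|z|<1\}.$$
Here $dz$ is Lebesgue measure. These sets grow as $r$ decreases. Each is compact for uniform convergence of $a$ and weak convergence of $\mu$ against $C(\overline D)$. With $w$ the potential of $\mu$, define the boundary flux
$$k=k[a,\mu]=-a\,\partial_\nu w\quad\text{on }\partial D.$$
Green's formula reads
$$\int_D a\nabla w\cdot\nabla\psi\,dz=\int_D\psi\,d\mu-\int_{\partial D}\psi k\,d\theta\qquad\text{for }\psi\in C^1(\overline D).\tag{3}$$
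The left side vanishes if $\psi$ is $a$-harmonic, because $w\in W^{1,1}_0$. Approximating continuous boundary values by smooth ones, we get
$$\int_D h\,d\mu=\int_{\partial D}hk\,d\theta\qquad\text{for every $a$-harmonic }h.\tag{4}$$
In particular, $\int k\,d\theta=2\pi$.

**Lemma 1.** *For $(a,\mu)\in\mathcal K(r)$ we have $r\|k\|+r^{1+\alpha}[k]_\alpha\le C$. The map $k:\mathcal K(r)\to C(\partial D)$ is continuous, and $k\ge c(M,\alpha,r)>0$.*

*Proof.* Let $|z|\ge1-2r$, so that $|1-\bar zz'|\le4r+|z-z'|$. Moving $z$ to $0$ by an automorphism, (F4) gives
$$G(z,z')\le C\log\frac{2|1-\bar zz'|}{|z-z'|}\le C\log\Big(2+\frac{8r}{|z-z'|}\Big).$$
Integrate against $\mu$, using the density bound in $B_r(z)$ and the mass bound outside it. This gives $w(z)\le C$, and (F2) gives the estimate for $k$.

Let $(a_j,\mu_j)\to(a,\mu)$ in $\mathcal K(r)$. For smooth $g$, the $a_j$-harmonic extensions of $g$ converge uniformly to its $a$-harmonic extension, by (F2) and uniqueness. So $\int gk_j\to\int gk$ by (4). Since the $k_j$ are bounded in $C^\alpha$, they converge uniformly to $k$. Finally, $k>0$ by (F3), and compactness of $\mathcal K(r)$ gives the lower bound. ∎

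## 3. The problem on the disc and its a priori estimate

Stability applied to $\pm l+\varepsilon|x|^2$ shows that $L(l)=0$ for affine $l$. Multiplying $L$ by a constant and translating, we may assume that $\sigma$ and $A$ both have mass $2\pi$ and barycenter $0\in\Omega$.

Let $\gamma:\mathbb R/2\pi\mathbb Z\to\partial\Omega$ be a counterclockwise parametrization with $\sigma(\gamma)|\gamma'|=1$. It is of class $C^{1,\alpha}$. Fix $d>0$ such that $A$ has bounded density within distance $d$ of $\partial\Omega$. From now on, constants depend only on the data $\Omega,f,\sigma,A,\alpha$.

To an orientation preserving $C^1$ diffeomorphism $X:\overline D\to\overline\Omega$ and a number $t\in[0,1]$ we associate
$$a=(f\circ X)^{t/2},\qquad \mu=t\,(X^{-1})_\#A+2\pi(1-t)\,\delta_0,\qquad k=k[a,\mu],\tag{5}$$
where $\#$ denotes push-forward. Put $N=\|DX\|$. For an $M$ that depends only on the data, and which we now fix,
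$$(a,\mu)\in\mathcal K(r),\qquad r=\min\Big\{\frac14,\frac d{3N}\Big\}.\tag{6}$$
Indeed, $[a]_\alpha\le CN^\alpha$. Also $X$ maps $\{|z|>1-3r\}$ to within distance $d$ of $\partial\Omega$, so the density of $\mu$ there is at most $C\det DX\le CN^2$.

Call $X$ a **$t$-solution** if, with the notation (5),
$$X\text{ is $a$-harmonic},\qquad X(e^{i\theta})=\gamma\Big(\int_0^\theta k\Big).\tag{7}$$
In that case $X_\#(k\,d\theta)=\sigma$, and $X\in C^{1,\alpha}(\overline D)$ by Lemma 1 and (F2).

**Proposition 2.** *There is $r_0>0$ such that $(a,\mu)\in\mathcal K(r_0)$ for every $t$-solution with $0\le t<1$.*

*Proof.* **Step 1: an inequality for $L$.** Let $\varphi\in C(\overline\Omega)$, and let $h$ be the $a$-harmonic function equal to $\varphi\circ X$ on $\partial D$. By (4), (5) and (7),
$$\int h\,d\mu=\int\varphi\,d\sigma,\qquad \int\varphi\circ X\,d\mu=t\int\varphi\,dA+2\pi(1-t)\,\varphi(X(0)).$$
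For $\varphi=x_i$ we have $h=\varphi\circ X$. Since $t<1$, this forces $X(0)=0$. For convex $\varphi$, Jensen's inequality $2\pi\varphi(0)\le\int\varphi\,dA$ now gives
$$L(\varphi)\le\int(h-\varphi\circ X)\,d\mu.\tag{8}$$

**Step 2: stability gives equicontinuity.** Fix $p\in\partial D$ and put $m(\rho)=\sigma(X(I_\rho))$, an increasing function with values in $(0,2\pi)$. We show that $m(\rho)\to0$ as $\rho\to0$, uniformly in $p$, $t$ and $X$.

Let $P=X(-p)$. On $\partial D\setminus I_\rho$ we have $|X-P|\le C(2\pi-m(\rho))$. Apply (2) at $z=0$ to $(P-X)\cdot P/|P|$. Since $X(0)=0$,
$$\operatorname{dist}(0,\partial\Omega)\le|P|\le C(2\pi-m(\rho))+C\rho^\eta.$$
Hence $m(\rho_0)\le2\pi-\varepsilon_0$ for some constants $\rho_0,\varepsilon_0>0$.

Next, let $l$ be the affine function with $|\nabla l|=1$ that vanishes at the endpoints of the arc $X(I_\rho)$ and is positive inside this arc. It exists by strict convexity, and it is negative on the rest of $\partial\Omega$. Put $l^\pm=\max(\pm l,0)$, and let $h_\pm$ be the $a$-harmonic functions equal to $l^\pm\circ X$ on $\partial D$. Since $X$ is $a$-harmonic, $h_+-h_-=l\circ X$ in $D$. Therefore
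$$h_+-l^+\circ X=\min(h_+,h_-).$$

Let $R>1$. We have $h_+=0$ on $\partial D\setminus I_\rho$, and $h_-\le C(m(R^2\rho)-m(\rho))$ on $I_{R^2\rho}$. Use (2) for $h_+$ where $\zeta\ge R\rho$, and for $h_-$ where $\zeta\le R\rho$. This bounds $\min(h_+,h_-)$ throughout $D$, and (8) gives
$$L(l^+)\le C_1\big(m(R^2\rho)-m(\rho)+R^{-\eta}\big).\tag{9}$$

Let $0<\varepsilon\le\varepsilon_0$. The arcs of $\partial\Omega$ with $\sigma$-measure in $[\varepsilon,2\pi-\varepsilon]$ form a compact family. By stability, $L(l^+)\ge c_\varepsilon>0$ for the corresponding functions $l$. Choose $R$ with $C_1R^{-\eta}\le c_\varepsilon/2$. Then (9) shows that
$$m(R^2\rho)-m(\rho)\ge\frac{c_\varepsilon}{2C_1}\qquad\text{whenever }\rho\le\rho_0\text{ and }m(\rho)\ge\varepsilon.$$
If $m(R^{-2n}\rho_0)\ge\varepsilon$, summing over $\rho=R^{-2i}\rho_0$ for $1\le i\le n$ gives $n\le4\pi C_1/c_\varepsilon$. So $m(R^{-2n}\rho_0)<\varepsilon$ for every larger $n$, as claimed.

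The boundary maps $X|_{\partial D}$ are therefore equicontinuous. By (F1), all the maps $X$ have a common modulus of continuity $\omega$ on $\overline D$.

**Step 3: equicontinuity gives a gradient bound.** Let $N$ and $r$ be as in (6). We may assume $r<\frac14$, so that $rN=d/3$. For $g=X|_{\partial D}$, (7) and Lemma 1 give
$$\|g'\|\le C\|k\|\le Cr^{-1},\qquad [g']_\alpha\le C\big(\|k\|^{1+\alpha}+[k]_\alpha\big)\le Cr^{-1-\alpha}.$$
By (F2), $[DX]_\alpha\le Cr^{-1-\alpha}$ on $\overline D$.

Choose $z\in\overline D$ and a unit vector $e$ with $|DX(z)e|=N$. For $0<\varepsilon<1$, the set $D\cap B_{\varepsilon r}(z)$ contains a disc of diameter $\varepsilon r$. Integrating $DX\,e$ along the diameter parallel to $e$ gives
$$\omega(r)\ge\varepsilon r\big(N-Cr^{-1}\varepsilon^\alpha\big)=\varepsilon\big(d/3-C\varepsilon^\alpha\big).$$
Fix $\varepsilon$ so that the right side is positive. This bounds $r$ from below. ∎

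## 4. Existence on the disc

**Proposition 3.** *A $1$-solution exists.*

*Proof.* We use the Leray–Schauder theorem [GT, Theorem 11.6]. It says that if $E$ is a Banach space, $T:E\times[0,\tau]\to E$ is continuous and compact, $T(\cdot,0)=0$, and the fixed points of the maps $T(\cdot,t)$ are uniformly bounded, then $T(\cdot,\tau)$ has a fixed point.

Let $\beta=\alpha/2$ and $E=C^\beta(\overline D)\times C^\beta(\partial D)$. Given $(b,\kappa)\in E$, let $X$ be the $e^b$-harmonic map with
$$X(e^{i\theta})=\gamma\bigg(2\pi\,\frac{\int_0^\theta e^\kappa}{\int_0^{2\pi}e^\kappa}\bigg).$$
By (F5), $X$ is a diffeomorphism of $\overline D$ onto $\overline\Omega$. For $t\in[0,1]$, define $a,\mu,k$ by (5) and set
$$T(b,\kappa,t)=(\log a,\log k).$$
Since $\int k\,d\theta=2\pi$, a fixed point of $T(\cdot,t)$ gives a $t$-solution. For $t=0$ we have $a=1$, $w=-\log|z|$ and $k=1$. Thus $T(\cdot,0)=0$.

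Suppose that $(b_j,\kappa_j)$ is bounded in $E$ and converges uniformly to $(b,\kappa)$, and that $t_j\to t$. By (F2) and uniqueness, $X_j\to X$ in $C^1(\overline D)$, and hence $X_j^{-1}\to X^{-1}$ uniformly. So $(a_j,\mu_j)\to(a,\mu)$, within a single $\mathcal K(r)$ by (6). By Lemma 1, $(\log a_j,\log k_j)$ is bounded in $C^\alpha$ and converges uniformly to $(\log a,\log k)$. It therefore converges in $E$. With the Arzelà–Ascoli theorem, this shows that $T$ is continuous and compact on $E\times[0,1]$.

By Proposition 2 and Lemma 1, the fixed points with $t<1$ are uniformly bounded in $E$. Hence $T(\cdot,\tau)$ has a fixed point for each $\tau<1$. By compactness, as $\tau\to1$ a subsequence of these converges to a fixed point of $T(\cdot,1)$. ∎

## 5. Proof of the Theorem

Let $X$ be a $1$-solution, so that $a=\sqrt{f\circ X}$ and $X_\#\mu=A$. Let $w$ be the potential of $\mu$. Define $U$ and $v$ on $\overline\Omega$ by
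$$U\circ X=\frac{a\,DX\,DX^{T}}{\det DX},\qquad v\circ X=w.$$
The matrix $U$ is symmetric, positive definite and $C^\alpha$ on $\overline\Omega$, and $\det U=f$. The function $v$ is positive and lower semicontinuous in $\Omega$, lies in $W^{1,1}_0(\Omega)$, and is $C^{1,\alpha}$ up to the boundary near $\partial\Omega$. Changing variables gives
$$\int_\Omega U\nabla\psi\cdot\nabla\varphi\,dx=\int_D a\,\nabla(\psi\circ X)\cdot\nabla(\varphi\circ X)\,dz\tag{10}$$
for $\psi\in W^{1,1}(\Omega)$ and $\varphi\in C^1(\overline\Omega)$.

**The function $u$.** Taking $\psi=x_i$ and compactly supported $\varphi$ in (10) shows that $\partial_jU^{ij}=0$. So the symmetric matrix
$$\begin{pmatrix}U^{22}&-U^{12}\\-U^{12}&U^{11}\end{pmatrix}$$
has curl-free rows. It is therefore the Hessian of a function $u\in C^{2,\alpha}(\overline\Omega)$. This function is convex, $U$ is the cofactor matrix of $D^2u$, and $\det D^2u=f$.

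**Part 2.** Take $\psi=v$ in (10). By (3),
$$\int_\Omega U\nabla v\cdot\nabla\varphi\,dx=\int_\Omega\varphi\,dA-\int_{\partial\Omega}\varphi\,d\sigma\qquad\text{for }\varphi\in C^1(\overline\Omega).$$
Thus $\operatorname{div}(U\nabla v)=-A$ in $\Omega$ and $U\nabla v\cdot\nu=-\sigma$ on $\partial\Omega$. Since $\nabla v=v_\nu\nu$ on $\partial\Omega$, this proves part 2. One more integration by parts, using $\partial_jU^{ij}=0$ and $v\in W_0^{1,1}$, gives
$$L(\varphi)=\int_\Omega v\,U^{ij}\varphi_{ij}\,dx\qquad\text{for }\varphi\in C^2(\overline\Omega).\tag{11}$$
In particular, $L(u)=2\int_\Omega vf$.

**Part 1.** Let $\varphi\in\mathcal A$. Subtracting an affine function, assume $\varphi\ge\varphi(0)=0$. As $\tau\uparrow1$, the functions $\varphi(\tau x)$ increase to a function $\bar\varphi\le\varphi$ that equals $\varphi$ in $\Omega$. Also $\int_\Omega\varphi\,dx\le C\int\varphi\,d\sigma$, so $\varphi$ is $A$-integrable. Mollifying the functions $\varphi(\tau x)$ gives convex $\varphi_n\in C^2(\overline\Omega)$ with $L(\varphi_n)\to L(\bar\varphi)$ and $\varphi_n\to\varphi$ locally uniformly in $\Omega$.

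Decompose the Hessian measure as $D^2\varphi=H\,dx+S$, with $S\ge0$ singular. At almost every $x$, Alexandrov's differentiability theorem gives $|\partial\varphi(B_s(x))|\le(\det H(x)+o(1))|B_s|$ as $s\to0$. Hence $\det H\ge f$ a.e. By the arithmetic–geometric mean inequality,
$$U^{ij}H_{ij}\ge2\sqrt{\det U\det H}\ge2f,$$
and $U^{ij}H_{ij}=2f$ only where $H=fU^{-1}=D^2u$.

The nonnegative measures $U^{ij}(\varphi_n)_{ij}\,dx$ converge against $C_c(\Omega)$ to $U^{ij}(H_{ij}\,dx+S_{ij})$. Since $v$ is positive and lower semicontinuous, (11) gives
$$L(\varphi)\ge L(\bar\varphi)\ge\int_\Omega v\,U^{ij}H_{ij}\,dx+\int_\Omega v\,U^{ij}\,dS_{ij}\ge2\int_\Omega vf=L(u).$$
So $u$ is a minimizer. If equality holds, then $S=0$, $H=D^2u$ a.e., and $\varphi=\bar\varphi$ a.e. on $\partial\Omega$. This proves the uniqueness statement.

**Part 3.** Let $B\Subset\Omega$ be a disc near which $A$ has bounded density. For $2<q<\infty$, solve $U^{ij}\tilde v_{ij}=-A$ in $B$, with $\tilde v=v$ on $\partial B$ and $\tilde v\in W^{2,q}_{\rm loc}(B)\cap C(\overline B)$ [GT, Corollary 9.18]. Since $\partial_jU^{ij}=0$, the function $\tilde v$ also solves the divergence form equation. Hence $\tilde v=v$ by the maximum principle.

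If $\partial\Omega\in C^{2,\alpha}$, the same argument on a collar of $\partial\Omega$, with [GT, Theorem 9.15], gives $W^{2,q}$ regularity up to the boundary. Since $U\in C^\alpha(\overline\Omega)$, the $C^{2,\alpha}$ statements follow from linear Schauder theory [GT, Theorem 9.19 and Lemma 6.18]. ∎

## 6. Complements

**The model problem.** The question that opens [LS] is to minimize $\int_{\partial\Omega}u\,d\mathcal H^1$ among nonnegative convex solutions of $\det D^2u=1$. Subtracting the tangent plane at the barycenter $x_0$ of $\partial\Omega$ reduces this to the case $f=1$, $\sigma=1$, $A=|\partial\Omega|\,\delta_{x_0}$.

Here no fixed point argument is needed. Let $X=(X^1,X^2)$ be the Poisson integral of the constant speed parametrization of $\partial\Omega$. Then $X(0)=x_0$, so after our normalization $\mu=2\pi\delta_0$ and $k=1$. Thus $X$ is a $1$-solution. The minimizer is given by
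$$\nabla u\circ X=(-\widetilde X^2,\widetilde X^1),\qquad u(x_0)=0,$$
where the tilde denotes the harmonic conjugate that vanishes at $0$.

**Smooth data.** Suppose $f$, $\sigma$, $\partial\Omega$ and the density of $A$ are smooth up to the boundary, and $X\in C^{n,\alpha}(\overline D)$ for some $n\ge1$. Then $a\in C^{n,\alpha}$ and $\mu$ has a $C^{n-1,\alpha}$ density. Schauder theory gives $w\in C^{n+1,\alpha}$, so $k\in C^{n,\alpha}$, and then $X\in C^{n+1,\alpha}$ by (7). By induction $u\in C^\infty(\overline\Omega)$, which is [LS, Theorem 1.3].

## References

[AN] G. Alessandrini and V. Nesi, *Globally diffeomorphic $\sigma$-harmonic mappings*, Ann. Mat. Pura Appl. 200 (2021), 1625–1635.

[BMN] P. Bauman, A. Marini and V. Nesi, *Univalent solutions of an elliptic system of partial differential equations arising in homogenization*, Indiana Univ. Math. J. 50 (2001), 747–757.

[CG] L. Caffarelli and C. Gutiérrez, *Properties of the solutions of the linearized Monge–Ampère equation*, Amer. J. Math. 119 (1997), 423–465.

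[D] S. K. Donaldson, *Scalar curvature and stability of toric varieties*, J. Differential Geom. 62 (2002), 289–349.

[FG] R. Finn and D. Gilbarg, *Asymptotic behavior and uniqueness of plane subsonic flows*, Comm. Pure Appl. Math. 10 (1957), 23–63.

[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[LS] N. Q. Le and O. Savin, *Some minimization problems in the class of convex functions with prescribed determinant*, Anal. PDE 6 (2013), 1025–1050; arXiv:1109.5676.

[LS2] N. Q. Le and O. Savin, *Boundary regularity for solutions to the linearized Monge–Ampère equations*, Arch. Ration. Mech. Anal. 210 (2013), 813–836.

[LSW] W. Littman, G. Stampacchia and H. Weinberger, *Regular points for elliptic equations with discontinuous coefficients*, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 43–77.

[S] O. Savin, *Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge–Ampère equation*, J. Amer. Math. Soc. 26 (2013), 63–99.

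[Sch] F. Schulz, *Regularity Theory for Quasilinear Elliptic Systems and Monge–Ampère Equations in Two Dimensions*, Lecture Notes in Math. 1445, Springer, 1990.
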